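\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newenvironment{clproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cen}{\mathrm{cen}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Optimal dependence on the genus\\ for centered colorings on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex coloring of a graph is \emph{$p$-centered} if every connected
subgraph with at most $p$ colors has a vertex whose color is unique in that
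subgraph. Pilipczuk and Siebertz proved that every proper minor-closed class
admits such colorings with polynomially many colors, and that
$\Oh(g^2p^3+p^{19})$ colors suffice for graphs of Euler genus $g$.
D\k{e}bski, Felsner, Micek, and Schr\"oder lowered the latter bound to
$\Oh(gp+p^3\log p)$.
We prove that $\Oh(g^{2/3}p^{1/3}+p^3\log p)$ colors suffice, and that this
is best possible up to a constant factor whenever $\log g\leq p\leq g^{1/20}$.
For smaller $p$ our bound is stronger still: for every fixed $p$ it is
$\Oh(g^{(2p-1)/(3p-1)})$, and this exponent is optimal.
The upper and lower bounds agree up to logarithmic factors for all
$g\geq p^4$. For $g\leq p^4$ the upper bound is of the same order as that of
D\k{e}bski et al.\ for planar graphs.
\end{abstract}

\section{Introduction}

Many algorithms on sparse graphs begin by coloring the input so that any few
color classes induce a graph of very simple structure, and then examine all
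small sets of colors. The cost of this approach is governed by the number of
colors. In the theory of Ne\v{s}et\v{r}il and Ossona de Mendez, the standard
colorings of this kind are the following.

\begin{definition}[\cite{NO06}]
Let $p$ be a positive integer. A coloring of the vertices of a graph $G$ is
\emph{$p$-centered} if in every connected subgraph of $G$ that receives at
most $p$ colors, some color occurs exactly once. We write $\cen(g,p)$ for the
least $k$ such that every graph of Euler genus at most $g$ has a $p$-centered
coloring with $k$ colors.
\end{definition}

For $p=1$ these are the proper colorings, and for $p=2$ they are the star
colorings. A class has bounded expansion exactly when, for every $p$,
boundedly many colors suffice for all its members~\cite{NO08}.

The first bounds polynomial in $p$ for proper minor-closed classes are due to
Pilipczuk and Siebertz~\cite{PS}. Their paper has two main theorems: one for
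arbitrary proper minor-closed classes, and a quantitative one for surfaces,
which reads $\cen(g,p)=\Oh(g^2p^3+p^{19})$. Later work concentrated on the
degree in $p$. Hodor, La, Micek, and Rambaud~\cite{HLMR} determined the growth
rate in every proper minor-closed class up to a factor $\Oh(p)$.
D\k{e}bski, Felsner, Micek, and Schr\"oder~\cite{DFMS} showed that the maximum
for planar graphs lies between $\Omega(p^2\log p)$ and $\Oh(p^3\log p)$, and that
\[
  \cen(g,p)=\Oh(gp+p^3\log p).
\]

The term $gp$ arises from cutting the surface open along $\Oh(g)$ geodesics
and reserving separate colors for each geodesic. For the two smallest values
of $p$ this is known to be wasteful. Heawood's bound gives
$\cen(g,1)=\Oh(g^{1/2})$, and Mohar and \v{S}pacapan~\cite{MS} proved
$\cen(g,2)=\Oh(g^{3/5})$, which is tight up to a logarithmic factor. We are not
aware of an earlier bound sublinear in $g$ for any $p\geq 3$.

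\paragraph*{Our results}
We determine the dependence on the genus. For $g,p\geq 1$ put
\[
  f(g,p)=\bigl(p^{\,p}g^{\,2p-1}\bigr)^{\frac{1}{3p-1}}
        =g^{2/3}p^{1/3}\cdot (p/g)^{\frac1{9p-3}} .
\]
Thus $f(g,p)=\Oh(g^{2/3}p^{1/3})$ always, and
$f(g,p)=\Theta(g^{2/3}p^{1/3})$ when $p\geq\log g$. Throughout the paper, the
constants hidden in asymptotic notation are absolute, and $\log p$ is to be
read as $1$ when $p=1$.

\begin{theorem}\label{thm:upper}
Every graph of Euler genus at most $g$ has a $p$-centered coloring with
$\Oh(f(g,p)+p^3\log p)$ colors. In particular,
\[
  \cen(g,p)=\Oh\bigl(g^{2/3}p^{1/3}+p^3\log p\bigr).
\]
For every fixed $g$, such a coloring can be computed in polynomial time, with
$p$ given on input.
\end{theorem}

\begin{theorem}\label{thm:lower}
The following hold for all $g\geq2$ and $p\geq1$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $g\geq p^{20}$, then
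  $\cen(g,p)=\Omega\bigl(f(g,p)/(\log g)^{1/(3p-1)}\bigr)$.
\item If $g\geq p^{4}$, then $\cen(g,p)=\Omega\bigl(f(g,p)/\log g\bigr)$.
\end{enumerate}
\end{theorem}

Since $f(g,p)=\Omega(p^3)$ for $g\geq p^4$, the two theorems give the following.

\begin{corollary}
If $\log g\leq p\leq g^{1/20}$, then $\cen(g,p)=\Theta(g^{2/3}p^{1/3})$. If
$g\geq p^4$, then $\cen(g,p)$ equals $f(g,p)$ up to a factor $\Oh(\log^2 g)$.
For every fixed $p$ we have $\cen(g,p)=g^{\frac{2p-1}{3p-1}+o(1)}$.
\end{corollary}

So the exponents $\frac12$ and $\frac35$ are the first terms of the sequence
$\frac12,\frac35,\frac58,\frac7{11},\ldots$, which tends to $\frac23$. We do
not improve the term $p^3\log p$, which comes from the plane, and our results
concern surfaces rather than arbitrary minor-closed classes.

\paragraph*{Our techniques}
Graphs of maximum degree $\Delta$ have $p$-centered colorings with
$\Oh(p\Delta^{2-1/p})$ colors~\cite{DFMS}. In a graph with $\Oh(g)$ edges we can
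give private colors to the $\Oh(g/\Delta)$ vertices of degree above $\Delta$,
and the best choice of $\Delta$ leads to $\Oh(f(g,p))$ colors. This kind of
trade-off was used for acyclic and star colorings on surfaces in~\cite{AMS,MS}.
A graph of genus $g$ may of course be arbitrarily large, and our task is to
find in it a core that behaves like a graph with $\Oh(g)$ edges.

We show that the surface can be cut along shortest paths into $\Oh(g)$
polygons, each with at most $35$ sides, which meet side to side. Polygons are
split by means of Sperner's lemma, following~\cite{PS} and its refinement by
Dujmovi\'c et al.~\cite{DJMMUW}. The new requirement is that a corner of one
polygon must count as a corner of its neighbors too. Splitting a polygon can
therefore make its neighbors larger, and we use a potential function to show
that the process stops after $\Oh(g)$ steps.

The interiors of the polygons are planar and share one palette. The corners
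and sides form an auxiliary graph with $\Oh(g)$ edges. A side is a long path,
so each color given to a side has to be expanded into $\Theta(p)$ colors, and
coloring the auxiliary graph uniformly would lose a factor of $p$. However, a
side lies on at most two polygons, so it has bounded degree. We prove that
vertices of bounded degree can be colored from a palette of size only
$\Oh(p\Delta)$, which absorbs the loss.

The lower bounds use random graphs. Part~(i) follows the approach of Dubois,
Joret, Perarnau, Pilipczuk, and Pitois~\cite{DJPPP} for graphs of bounded
degree, which in turn goes back to Alon, McDiarmid, and Reed~\cite{AMR}. We
need estimates that are uniform in $p$, so we give the calculation in full.
Part~(ii) is a different argument, based only on expansion.

\section{Coloring tools}

\paragraph*{Preliminaries}
The graphs to be colored are finite and simple; auxiliary embedded graphs may
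have loops and parallel edges. A connected graph embedded in a surface of
Euler genus $g$ so that all faces are open discs satisfies $|V|-|E|+|F|=2-g$. A
path in a rooted tree is \emph{vertical} if it is contained in a path from a
vertex to the root. For a partition $\mathcal P$ of $V(G)$, the graph
$G/\mathcal P$ has the parts as vertices, with two parts adjacent when some
edge of $G$ joins them.

We need two results on planar graphs.

\begin{theorem}[\cite{DJMMUW}, see also~\cite{DHHW}]\label{thm:tripods}
Let $G$ be a connected planar graph with a rooted spanning tree. Then there is
a polynomial time computable partition $\mathcal P$ of $V(G)$ such that every
part is covered by three vertical paths, and $G/\mathcal P$ is a planar graph
of treewidth at most $3$.
\end{theorem}

\begin{theorem}[\cite{DFMS}]\label{thm:planar}
Planar graphs have $p$-centered colorings with $\Oh(p^3\log p)$ colors, and
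planar graphs of treewidth at most $3$ have $p$-centered colorings with
$\Oh(p^2\log p)$ colors. Both can be computed in polynomial time.
\end{theorem}

We use the Lov\'asz Local Lemma in the following form. Suppose that each event
$E$ of a finite family is determined by a nonempty set $V_E$ of independent
random variables, and that for every variable $v$ we have
\begin{equation}\label{eq:lll}
  \sum_{E\,:\,v\in V_E}2^{|V_E|}\Pr(E)\leq \frac14 .
\end{equation}
Then with positive probability none of the events occurs. This follows from the
general form~\cite[Lemma~5.1.1]{AS} with $x_E=2^{|V_E|}\Pr(E)$, because the
product of $1-x_{E'}$ over the events $E'$ sharing a variable with $E$ is at
least $(3/4)^{|V_E|}$.

\subsection{Graphs with heavy and light vertices}

The next lemma extends the bound of~\cite{DFMS} for graphs of bounded degree.
Its point is that the palette of the light vertices is linear in $\Delta$, even
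though a heavy vertex may have $\Delta$ light neighbors.

\begin{lemma}\label{lem:palettes}
Let $\Delta\geq1$, and let $J$ be a graph whose vertices are divided into
\emph{heavy} vertices of degree at most $\Delta$ and \emph{light} vertices of
degree at most $140$. Then $J$ has a coloring with the following properties.
\begin{itemize}[nosep]
\item The heavy vertices use $\Oh(p\Delta^{2-1/p})$ colors, and the light
  vertices use $\Oh(p\Delta)$ other colors.
\item Every connected subgraph with at most $p$ colors has a color that occurs
  exactly once, and has fewer than $2p$ heavy vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K=14000^2$. Color the vertices independently and uniformly at random,
using a palette of size $\lceil Kp\Delta^{2-1/p}\rceil$ for heavy vertices and
a disjoint palette of size $\lceil Kp\Delta\rceil$ for light vertices.

A \emph{witness} is a pair $(W,R)$, where $W$ is a tree contained in $J$, say
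with $n\geq2$ vertices of which $j$ are heavy, and $R\subseteq V(W)$ satisfies
the following:
\begin{enumerate}[label=(W\arabic*),nosep]
\item $|R|\leq\min(p,n/2)$, and $R$ has at most $j/2$ heavy vertices;
\item if $j\geq1$, then $R$ contains no light leaf of $W$.
\end{enumerate}
The witness \emph{occurs} if every vertex of $W$ outside $R$ has the same color
as some vertex of $R$.

\begin{claim}
If no witness occurs, then the coloring has the required properties.
\end{claim}

\begin{clproof}
Let $H$ be a connected subgraph with at most $p$ colors. Suppose first that $H$
has at least $2p$ heavy vertices. Let $W$ be a minimal tree in $H$ containing
all of them, and let $R$ consist of one vertex of each color present in $W$.
All leaves of $W$ are heavy, so $(W,R)$ is a witness, and it occurs.

Suppose now that no color occurs exactly once in $H$. Pass to a connected
subgraph with this property and with the fewest vertices, and let $W$ be a
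spanning tree of it. Any set $R$ consisting of one vertex of each color
satisfies (W1). If $W$ has a heavy vertex, then no light color occurs only on
leaves of $W$, for deleting those leaves would contradict minimality. So $R$
can be chosen to satisfy (W2) as well.
\end{clproof}

It remains to verify~\eqref{eq:lll}. Fix a vertex $v$ and consider the
witnesses with $n$ vertices that contain $v$, rooted at $v$. The \emph{shape}
of such a witness consists of the underlying ordered rooted tree, the division
of its nodes into heavy and light, and the set $R$. There are at most
$4^n\cdot2^n\cdot2^n=16^n$ shapes.

Fix a shape. Let $h$ be the number of nodes with a heavy parent, and let $r$
and $r'$ be the numbers of heavy and light nodes outside $R$, respectively.
Embedding the nodes from the root downwards, we see that at most
$140^n\Delta^h$ witnesses have this shape. Each of them occurs with probability
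at most
\[
  \bigl(K\Delta^{2-1/p}\bigr)^{-r}\,(K\Delta)^{-r'} .
\]

\begin{claim}
We have $h\leq(2-1/p)\,r+r'$.
\end{claim}

\begin{clproof}
If $j=0$ then $h=0$, so let $j\geq1$. From each node with a heavy parent, walk
downwards until a heavy node or a leaf is reached, possibly after no steps.
Different walks have different ends, and a heavy node closest to the root is
not an end. By (W2), we get $h\leq j-1+r'$.

By (W1), we have $r\geq\max(j/2,\,j-p)$. If $j\leq2p$, then
$(2-1/p)r\geq j-j/(2p)\geq j-1$. If $j>2p$, then
$(2-1/p)r\geq 2p-1+(2-1/p)(j-2p)\geq j-1$.
\end{clproof}

Since $r+r'\geq n/2$, the left-hand side of~\eqref{eq:lll} is at most
\[
  \sum_{n\geq2}2^n\cdot16^n\cdot140^n\cdot K^{-n/2}
  =\sum_{n\geq2}0.32^{\,n}<\frac14 . \qedhere
\]
\end{proof}

\section{Cutting a surface into small polygons}

In this section $G^+$ is a connected graph embedded in a surface of Euler genus
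$g\geq1$, so that every face is an open disc bounded by a closed walk of
length~$3$. We fix a rooted spanning tree $T$ of $G^+$.

\begin{definition}
A \emph{frame} is a connected subgraph $K$ of $G^+$ together with a set of
vertices of $K$, called \emph{corners}, such that:
\begin{enumerate}[label=(F\arabic*),nosep]
\item every face of $K$ is an open disc;
\item the root of $T$ is a corner, and every vertex of $K$ that is not a corner
  has degree $2$ in $K$;
\item each of the pieces into which the corners cut $K$ is a single edge or a
  vertical path of $T$.
\end{enumerate}
The pieces in (F3) are the \emph{sides} of the frame. The \emph{length} of a
face of $K$ is the number of occurrences of corners on its boundary walk.
Equivalently, it is the number of occurrences of sides on that walk.
\end{definition}

\begin{lemma}\label{lem:frame}
There is a polynomial time computable frame with at most $30g+1$ faces, each of
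length at most $35$.
\end{lemma}

\begin{proof}
\setcounter{claim}{0}
We start with the usual cut graph; see~\cite{Eppstein,EH} or the account
in~\cite{PS}. The duals of the edges outside $T$ form a connected spanning
subgraph of the dual graph. Choose a spanning tree of it. By Euler's formula,
exactly $g$ edges of $G^+$ are neither in $T$ nor dual to an edge of this tree.
Gluing the faces of $G^+$ along the dual tree shows that $T$ together with
these $g$ edges has a single face, which is an open disc. This remains true
when we repeatedly delete vertices of degree $1$ other than the root.

The graph $K$ that is left consists of the $g$ edges and the paths in $T$ from
their ends to the root. As corners we take the root, the ends of the $g$ edges,
and all vertices with at least two children in $K$. There are at most $4g$
corners and at most $5g$ sides. So we have a frame with one face, of length at
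most $10g$.

Define the \emph{potential} of a frame as the sum of $\max(s-22,0)$ over the
lengths $s$ of its faces. The initial frame has potential at most $10g$, so the
lemma follows by repeatedly applying the next claim.

\begin{claim}
If a frame has a face $F$ of length $s\geq36$, then it can be extended to a
frame with smaller potential and at most three more faces.
\end{claim}

\begin{clproof}
Cut the surface along the boundary walk of $F$. This turns $F$ into a
triangulated closed disc $D$ bounded by a cycle, which has one vertex for each
occurrence of a vertex on the walk. Divide the vertices of this cycle into
three intervals $I_1,I_2,I_3$, each containing at least $\lfloor s/3\rfloor$
occurrences of corners.

For a vertex $v$ of $D$, follow $T$ from $v$ towards the root until the
boundary of $D$ is reached; this happens because the root lies in $K$. Call the
resulting path the \emph{leg} of $v$, and its last vertex the \emph{foot}. A
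boundary vertex is its own foot. Give $v$ the label $i$ if its foot lies in
$I_i$. By Sperner's lemma, some triangle of $D$ has vertices $v_1,v_2,v_3$ with
labels $1,2,3$. All vertices of a leg have the same label, so the legs
$P_1,P_2,P_3$ of these three vertices are disjoint in $D$.

Add the triangle and the three legs to $K$, and declare $v_1,v_2,v_3$ and their
feet to be corners. Conditions (F2) and (F3) are preserved. The face $F$ is
replaced by the triangle and by at most three further open discs. Namely, for
each $i$, with indices taken modulo $3$, there is a disc bounded by $P_i$, the
edge $v_iv_{i+1}$, the leg $P_{i+1}$, and the boundary path between the two
feet that avoids $I_{i+2}$. This disc is absent if the edge $v_iv_{i+1}$ lies
on the boundary of $D$. So we obtain a frame with at most three more faces.

A foot that was not a corner before subdivides a side. It occurs twice on the
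boundary walks of the old faces, at least once on that of $F$. Hence the faces
other than $F$ gain at most $3$ in total length, and the boundary of $D$ gains
at most $6$ occurrences of corners. At most $6$ new sides are drawn inside $D$,
each occurring twice. Therefore the faces replacing $F$ have total length at
most $s+18$. Moreover, each of them has length at most
\[
  s-\lfloor s/3\rfloor+6+2\leq s-4 ,
\]
where the summand $2$ accounts for $v_i$ and $v_{i+1}$.

The face $F$ contributed $s-22$ to the potential. If at most one of the faces
replacing it has length above $22$, then these faces contribute at most
$(s-4)-22=s-26$. If at least two do, then they contribute at most
$(s+18)-44=s-26$. The contribution of all other faces grows by at most $3$, so
the potential decreases.
\end{clproof}

Each step clearly takes polynomial time, and there are at most $10g$ steps.
\end{proof}

\section{Bounded genus graphs}

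We now combine Lemmas~\ref{lem:palettes} and~\ref{lem:frame}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\setcounter{claim}{0}
Components can be colored separately, and planar graphs are covered by
Theorem~\ref{thm:planar}. As $f$ is increasing in $g$, we may assume that $G$
is connected and has Euler genus exactly $g\geq1$. Take an embedding of minimum
Euler genus; all its faces are open discs. Adding diagonals inside the faces,
we obtain a triangulation $G^+$ on the same vertex set.

Let $T$ be a breadth-first search tree of $G$ itself, and define the
\emph{layer} of a vertex as its depth in $T$. A connected subgraph of $G$ meets
an interval of layers, and a vertical path has at most one vertex in each
layer. Let $K$ be the frame given by Lemma~\ref{lem:frame} for $G^+$ and $T$.

\medskip\noindent\emph{The vertices on the frame.}
Let $J$ be the graph whose vertices are the corners and the sides of $K$, with
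two of them adjacent if they lie on the boundary of a common face. Every face
has at most $70$ corners and sides on its boundary, so $J$ has $\Oh(g)$
vertices and edges. A side lies on at most two faces, so it has degree at most
$140$ in $J$. Put
\[
  \Delta=\max\bigl(1,\,(g/p)^{p/(3p-1)}\bigr),
\]
and call a corner \emph{big} if its degree in $J$ exceeds $\Delta$. Delete the
big corners from $J$ and apply Lemma~\ref{lem:palettes}, with the remaining
corners as heavy vertices and the sides as light vertices. Call the resulting
coloring $\psi$.

\medskip\noindent\emph{The vertices inside the faces.}
Let $F$ be a face of $K$. Take the closed disc obtained by cutting along the
boundary of $F$, and contract its boundary to a single vertex. In the resulting
planar graph, the edges joining the vertices inside $F$ to their parents in $T$
form a spanning tree, rooted at the contracted vertex. Apply
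Theorem~\ref{thm:tripods} and then delete the root. We get a partition
$\mathcal P_F$ of the vertices inside $F$ in which each part has at most three
vertices in each layer, and whose quotient has a $p$-centered coloring $\xi_F$
with $\Oh(p^2\log p)$ colors by Theorem~\ref{thm:planar}. We use the same
palette for all faces. Give each vertex $v$ inside $F$ an index
$\iota(v)\in\{1,2,3\}$, so that vertices in the same part and the same layer
have different indices.

\medskip\noindent\emph{The coloring.}
Let $\ell(v)$ be the layer of $v$ modulo $3p$. We color $G$ using four disjoint
palettes.
\begin{enumerate}[label=(C\arabic*),nosep]
\item Each big corner gets a private color.
\item Every other corner $v$ gets the color $\psi(v)$.
\item An internal vertex $v$ of a side $S$ gets the color $(\psi(S),\ell(v))$.
\item A vertex $v$ inside a face $F$, lying in the part $P\in\mathcal P_F$,
  gets the color $(\xi_F(P),\iota(v),\ell(v))$.
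\end{enumerate}

\begin{claim}
This coloring uses $\Oh(f(g,p)+p^3\log p)$ colors.
\end{claim}

\begin{clproof}
The four palettes have sizes $\Oh(g/\Delta)$, $\Oh(p\Delta^{2-1/p})$,
$\Oh(p^2\Delta)$, and $\Oh(p^3\log p)$. If $g\geq p$, then
$g/\Delta=p\Delta^{2-1/p}=f(g,p)$. Otherwise both quantities are at most $p$.
For the third palette, if $\Delta^{1-1/p}\geq p$ then
$p^2\Delta\leq p\Delta^{2-1/p}$. If not, then $p\geq2$ and
$\Delta<p^{p/(p-1)}\leq2p$, so $p^2\Delta\leq2p^3$.
\end{clproof}

Now let $H$ be a connected subgraph of $G$ with at most $p$ colors. We look for
a color that occurs exactly once in $H$, and by (C1) we may assume that $H$
contains no big corner. Let $X\subseteq V(J)$ consist of the corners in $H$ and
the sides that have an internal vertex in $H$.

\begin{claim}\label{cl:trace}
The set $X$ contains fewer than $2p$ corners. If it is nonempty, then some
element of $X$ has a color under $\psi$ that is unique in $X$.
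\end{claim}

\begin{clproof}
Consider a path in $H$ whose ends lie in $K$ and whose internal vertices do
not. Either it is an edge of $K$, or it runs inside one face of $K$. In both
cases its ends lie on the boundary of a common face. It follows that $X$, if
nonempty, is connected in $J$. By (C2) and (C3), $X$ receives at most $p$
colors under $\psi$. So Lemma~\ref{lem:palettes} applies.
\end{clproof}

\begin{claim}\label{cl:layers}
The subgraph $H$ meets fewer than $3p$ layers.
\end{claim}

\begin{clproof}
Otherwise it meets $3p$ consecutive layers. By Claim~\ref{cl:trace}, at least
$p+1$ of these contain no corner of $H$. Choose one vertex of $H$ from each
such layer. The chosen vertices are colored by (C3) or (C4) and have distinct
values of $\ell$, so $H$ receives more than $p$ colors, a contradiction.
\end{clproof}

Consequently, two vertices of $H$ with the same value of $\ell$ lie in the same
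layer. Suppose that $X$ is nonempty, and take the element given by
Claim~\ref{cl:trace}. If it is a corner, then its color is unique in $H$. If it
is a side, then it is a vertical path, so its internal vertices in $H$ have
distinct values of $\ell$. Each of them has a color that is unique in $H$.

If $X$ is empty, then $H$ lies inside one face $F$. The parts of $\mathcal P_F$
met by $H$ form a connected set in the quotient and receive at most $p$ colors
under $\xi_F$. So one of them has a unique color. Its vertices in $H$ have
distinct pairs $(\iota,\ell)$, and again each has a color that is unique in
$H$. Hence the coloring is $p$-centered.

Finally, let $g$ be fixed. The embedding can be found in linear
time~\cite{Mohar}. The graph $J$ has bounded size, so $\psi$ can be found by
exhaustive search; if $p\geq|V(J)|$, any injective coloring will do. All other
steps take polynomial time.
\end{proof}

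\section{Lower bounds}

A graph with at most $g$ edges has Euler genus at most $g$, so it suffices to
find graphs with few edges that need many colors. Both proofs start from the
same observation. If $n$ vertices are colored with at most $n/2$ colors, then
at least $n/2$ of them can be arranged into disjoint monochromatic pairs. The
coloring is not $p$-centered if some union of at most $p$ of these pairs induces
a connected subgraph.

We may assume that $g$ exceeds any fixed constant. Accordingly, $o(\cdot)$
refers to $g\to\infty$, uniformly over the permitted values of $p$.

\subsection{Large genus}

We shall look for a path that visits $p$ pairs once and then visits them again
in a different order. We first fix a convenient set of orders.

\begin{lemma}\label{lem:perm}
For every $p$ there is a nonempty set $\Pi$ of permutations of $\{1,\ldots,p\}$
such that:
\begin{enumerate}[label=(P\arabic*),nosep]
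\item every $\pi\in\Pi$ satisfies $\pi(1)=1$, $\pi(p)=p$, and
  $|\pi(j+1)-\pi(j)|\geq p/20$ for all $j<p$;
\item a uniformly random $\pi\in\Pi$ takes prescribed values at $d$ prescribed
  places with probability at most $p^2(120/p)^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p<20$ take only the identity. For $p\geq20$, join $i,j\in\{1,\ldots,p\}$
when $|i-j|>p/5$. This graph has minimum degree at least
$3p/5-1\geq(p+1)/2$, so by Ore's theorem~\cite{Ore} it has a Hamilton path from
$1$ to $p$. Regard this path as a permutation.

Divide $\{2,\ldots,p-1\}$ into $18$ intervals of nearly equal size. Each has at
least $p/40$ elements and diameter less than $p/18$. Let $\Pi$ consist of all
permutations obtained by rearranging the values within each interval. Then (P1)
holds, as $p/5-p/9>p/20$. In an interval of size $b$, the probability that $a$
values go to prescribed places is at most $(b-a)!/b!\leq(e/b)^a\leq(120/p)^a$.
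The factor $p^2$ in (P2) allows for the two fixed values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
For $p=1$ take a complete graph, so let $2\leq p\leq g^{1/20}$. Let $K$ be a
large absolute constant. Define $N$, $q$, $x$, and $\eta$ by
\[
  N=\Bigl\lfloor \frac{f(g,p)}{16K(\ln g)^{1/(3p-1)}}\Bigr\rfloor,\qquad
  q^{2p-1}=\frac{K^pN\ln N}{(pN)^p},\qquad
  x=q\sqrt{\frac{pN}{240}},\qquad
  \eta=\sqrt{\frac pN}.
\]
We record some consequences. First, $p^{13}\ln^2N=o(N)$. This is clear for
$p<20$, while for $p\geq20$ we have $g^{0.66}\leq N\leq g$ and
$p^{13}\leq g^{0.65}$. Next, $N^{-1/2}/p\leq q\leq K(\ln N/N)^{1/3}$, so
$pq=o(1)$ and $qN\geq N^{2/5}$. Finally,
\begin{equation}\label{eq:x}
  x^{2p}=(K/240)^p\,qN\ln N ,
\end{equation}
and in particular $x\geq2$.

Let $G$ be the random graph on $4N$ vertices with edge probability $q$. With
probability at least $1/2$ it has at most $16N^2q$ edges. This is at most $g$,
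because $(N^2q)^{2p-1}=K^pN^{3p-1}\ln N/p^p$. We show that with probability
$1-o(1)$ it has no $p$-centered coloring with $2N$ colors.

Fix disjoint pairs of vertices $(a_1,b_1),\ldots,(a_N,b_N)$. A \emph{candidate}
is a path
\[
  a_{i_1}a_{i_2}\cdots a_{i_p}\;
  b_{i_{\pi(1)}}b_{i_{\pi(2)}}\cdots b_{i_{\pi(p)}}
\]
in the complete graph, where $i_1,\ldots,i_p$ are distinct and $\pi$ belongs to
the set $\Pi$ of Lemma~\ref{lem:perm}. By (P1), it starts at $a_{i_1}$, ends at
$b_{i_p}$, and its two halves are joined by the \emph{middle edge}
$a_{i_p}b_{i_1}$. There are at most $(4N)^{2N}$ systems of pairs. So it
suffices to prove that $G$ contains no candidate with probability at most
$\exp(-5N\ln N)$.

Janson's inequality~\cite[Theorem~2.18]{JLR} bounds this probability by
$\exp(-\mu^2/(2\overline\Delta))$. Here $\mu$ is the expected number of
candidates in $G$, and $\overline\Delta$ is the expected number of ordered
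pairs of candidates in $G$, possibly equal, that share an edge. If $P'$ is a
uniformly random candidate, then
\[
  \frac{\overline\Delta}{\mu^2}\leq
  \max_{P}\sum_{\emptyset\neq A\subseteq E(P)}w(A),
  \qquad\text{where}\quad w(A)=\Pr\bigl(A\subseteq E(P')\bigr)\,q^{-|A|}.
\]
We fix a candidate $P$ and show that the sum is at most $1/(10N\ln N)$.

Regard $A$ as a graph without isolated vertices. Say that it has $c$ components
and $v=2d+u$ vertices, which form $d$ complete pairs and $u$ \emph{unmatched}
vertices. Then $|A|=v-c$. There are at most $(4p)^c$ ways to position the
components along $P'$. Once they are positioned, the complete pairs prescribe
$d$ values of the permutation. Given the permutation, $d+u$ of the indices are
prescribed, which has probability at most $(2/N)^{d+u}$. By (P2),
\begin{equation}\label{eq:w}
  w(A)\leq(4p)^c\,p^2\Bigl(\frac{120}{p}\Bigr)^{d}\Bigl(\frac2N\Bigr)^{d+u}
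  q^{c-v}\leq p^2\,(4pq)^c\,\eta^{u}\,x^{-v}.
\end{equation}
We split the sum into three parts.

\medskip\noindent\emph{Sets with $c+u\geq3$.}
A component is determined by its first vertex and by its number of vertices,
which is at least $2$. Hence the sum of $x^{-v}$ over all $A$ with $c$
components is at most $(4p/x^2)^c$. Since $16p^2q/x^2\leq250p\eta=o(1)$, these
sets contribute at most
\[
  p^2\sum_{c\geq1}(250p\eta)^c\,\eta^{\max(0,\,3-c)}
  =\Oh(p^5\eta^3)=\Oh\bigl(p^{13/2}N^{-3/2}\bigr)=o\Bigl(\frac1{N\ln N}\Bigr).
\]

\noindent\emph{Sets with $c+u\leq2$ that contain the middle edge.}
The partners of the ends of the middle edge are the two ends of $P$. If $c=1$,
then $A$ contains at least one end of $P$, and hence a whole half of $P$. If
$c=2$, then $u=0$ and $A$ contains both ends of $P$. One of the halves meets
only the component of the middle edge, so again $A$ contains a whole half. In
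both cases, the bound on $u$ shows that $A$ misses at most one edge of $P$.

There are at most $2p$ such sets. As $4pq\leq1$ and $x\eta\leq1$, each of them
has $w(A)\leq4p^3qx^{-2p}$ by~\eqref{eq:w}. By~\eqref{eq:x}, together they
contribute at most
\[
  \frac{8p^4(240/K)^p}{N\ln N}\leq\frac1{20N\ln N}.
\]

\noindent\emph{Sets with $c+u\leq2$ that avoid the middle edge.}
If $c=1$ then $u=v\geq2$, which is impossible. So $c=2$ and $u=0$: there is one
component in each half, and the two components use the same $d$ pairs. There
are at most $p^2$ such sets. The component in the second half has an edge, so
(P1) gives $d-1\geq p/20$. By~\eqref{eq:x}, we get
$x^{2(d-1)}\geq2^pN^{1/50}$. By~\eqref{eq:w}, these sets contribute
\[
  \Oh\bigl(p^5N^{-1}\cdot2^{-p}N^{-1/50}\bigr)=o\Bigl(\frac1{N\ln N}\Bigr).
\]
Adding up the three parts completes the proof.
\end{proof}

\subsection{Moderate genus}

Call a graph \emph{$k$-joined} if there is an edge between any two disjoint
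sets of $k$ vertices. We use a standard ball-growing argument.

\begin{lemma}\label{lem:ball}
In a $k$-joined graph on $n$ vertices, every set $U$ of at least $5k$ vertices
has a subset of size at least $k$ that induces a connected subgraph of radius
at most $\log_2n$.
\end{lemma}

\begin{proof}
Start with $A=\emptyset$. Pick a vertex of what remains of $U$, and let $B_r$
be the ball of radius $r$ around it in the subgraph induced by the remaining
vertices. Take the least $r$ such that $|B_r|\geq k$ or $|B_{r+1}|\leq2|B_r|$.
Then $r\leq\log_2n$. If $|B_r|\geq k$, we are done. Otherwise add $B_r$ to $A$,
remove $B_{r+1}$ from $U$, and repeat.

At all times, at most $2|A|$ vertices have been removed and no remaining vertex
has a neighbor in $A$. If $|A|$ ever reached $k$, then at that moment we would
have $|A|<2k$, and more than $k$ vertices would remain. This is impossible in a
$k$-joined graph.
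\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
By part~(i), we may assume that $p^4\leq g\leq p^{20}$. For a small absolute
constant $c>0$, put
\[
  n=\Bigl\lfloor\frac{c\,g^{2/3}p^{1/3}}{\ln g}\Bigr\rfloor,\qquad
  s=\Bigl\lfloor\frac{c\,p}{\ln g}\Bigr\rfloor,\qquad
  k=\Bigl\lfloor\sqrt{sn/20}\Bigr\rfloor .
\]
Then $s$ tends to infinity with $g$, and $s^3=o(n)$ because $g\geq p^4$. In
particular $sk=o(n)$.

The random graph on $n$ vertices with edge probability $4\ln n/k$ fails to be
$k$-joined with probability at most $n^{2k}\cdot n^{-4k}$. So there is a
$k$-joined graph $G$ on $n$ vertices with at most $4n^2\ln n/k=\Oh(cg)$ edges,
which is at most $g$ when $c$ is small. We show that no coloring of $G$ with at
most $n/2$ colors is $p$-centered. This suffices, as
$f(g,p)\leq g^{2/3}p^{1/3}$.

Let $W$ be a union of disjoint monochromatic pairs with $|W|\geq n/2$. Write
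$v'$ for the partner of $v\in W$, and $X'$ for the set of partners of a set
$X\subseteq W$. Let $\Gamma(X)$ be the set of vertices of $W$ that have a
neighbor in $X$.

\setcounter{claim}{0}
\begin{claim}
For $m=4k+2$, there are disjoint sets $X_1,\ldots,X_m\subseteq W$ with
$|X_i|\leq s$ and $|\Gamma(X_i)|\geq5k$ for all $i$.
\end{claim}

\begin{clproof}
We build the sets one vertex at a time, using at most $ms=o(n)$ vertices in
total. Suppose that the current set $X$ has $|\Gamma(X)|<5k$, and take $k$
unused vertices of $W$. One of them has at least $n/(4k)$ neighbors in
$W\setminus\Gamma(X)$. Indeed, otherwise at least $n/2-5k-k-n/4\geq k$ other
vertices would have no neighbor among these $k$. We add this vertex to $X$. The
set is complete after at most $\lceil20k^2/n\rceil\leq s$ steps.
\end{clproof}

Apply Lemma~\ref{lem:ball} to $\Gamma(X_i)'$. We obtain a set $U_i$ of at least
$k$ vertices, inducing a connected subgraph of radius at most $\log_2n$, such
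that the partner of every vertex of $U_i$ has a neighbor in $X_i$. Let $Z_i$ be
the set of vertices that neither lie in $U_i$ nor have a neighbor in it. Then
$|Z_i|<k$, so for each $i$ there are at most $2k$ indices $j$ such that
$X_j\cup X_j'$ meets $Z_i$. Since $2km<\binom m2$, there are $i\neq j$ with
\[
  (X_j\cup X_j')\cap Z_i=\emptyset\qquad\text{and}\qquad
  (X_i\cup X_i')\cap Z_j=\emptyset .
\]

Join every vertex of $X_j\cup X_j'$ to a center of $G[U_i]$ by a shortest path
whose other vertices lie in $U_i$. Do the same with $i$ and $j$ exchanged. The
sets $U_i$ and $U_j$ intersect or are adjacent, so the two centers can be
joined inside $U_i\cup U_j$ by a path with at most $2\log_2n+2$ vertices. The
union of all these paths is connected, contains $X_i\cup X_j$, and has at most
$(4s+2)(\log_2n+2)\leq p$ vertices.

Finally, add the partners of all its vertices. Every partner that is not yet
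present is the partner of a vertex of $U_i\cup U_j$, so it has a neighbor in
$X_i\cup X_j$. The resulting set is thus connected, and it is a union of at
most $p$ monochromatic pairs.
\end{proof}

\section{Conclusions}

We have shown that the genus contributes an additive term $\Oh(f(g,p))$ to the
number of colors in a $p$-centered coloring, and that this term cannot be
improved by more than a logarithmic factor when $g\geq p^4$. In the range
$\log g\leq p\leq g^{1/20}$ it cannot be improved by more than a constant.

For $g<p^4$ our upper bound is $\Oh(p^3\log p)$, and we do not determine
$\cen(g,p)$; this range includes the planar problem. It is natural to ask
whether
\[
  \cen(g,p)=\Oh\bigl(\cen(0,p)+f(g,p)\bigr)
\]
holds for all $g$ and $p$. Our proof falls short of this in two places. The
coloring inside the faces has to record the layer modulo $3p$, so an arbitrary
coloring of planar graphs cannot be substituted for it. Also, the sides of the
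frame use $\Oh(p^2\Delta)$ colors, which exceeds $f(g,p)$ when $g$ is much
smaller than $p^4$.

\end{document}
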